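\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\DeclareMathOperator{\Harm}{Harm}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{On Frankl's problem for Sperner families\\ with few differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Let $L$ be a set of $s$ nonzero residues modulo a prime $p$. A family of subsets of an $n$-set is called $L$-differencing modulo $p$ if $|A\setminus B|$ lies in $L$ modulo $p$ for all distinct members $A$ and $B$.

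In 1985, Frankl bounded the cardinality of such a family by $\sum_{i\le s}\binom ni$ and asked whether $\binom ns$ is an upper bound. Ge, Xu and Zhao recently confirmed this when the differences lie in a fixed set of $s$ integers and $n$ is large in terms of that set. We first prove the bound $\binom ns$ for every prime $p$, every $L$ and every $n\ge 100s^3$, together with a stability estimate. For integer differences this gives a threshold independent of $L$, and we determine the families attaining the bound. We then treat prime powers $q$. In particular, for large $n$, the maximum cardinality of a family in which no difference is divisible by $q$ is exactly $\binom n{q-1}$.

\section{Introduction}
Put $[n]=\{1,\ldots,n\}$, and let $L$ be a set of $s$ positive integers. A family $\cF$ of subsets of $[n]$ is {\it $L$-differencing} if $|A\setminus B|\in L$ for every ordered pair of distinct members $A,B$. For $L\subset[q-1]$, it is {\it $L$-differencing modulo $q$} if each of these differences is congruent modulo $q$ to an element of $L$. In both cases $\cF$ is a Sperner family, that is, no member contains another. The integer condition is the special case of the modular one in which $q$ is a large prime. The family $\binom{[n]}s$ of all $s$-subsets is $[s]$-differencing.

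For a prime modulus, Frankl \cite{F85} proved $|\cF|\le\sum_{i\le s}\binom ni$, and he asked whether the sum can be replaced by $\binom ns$. If all members have the same size, the answer is affirmative by the theorems of Ray-Chaudhuri--Wilson \cite{RW} and Frankl--Wilson \cite{FW}, so the difficulty comes from members of different sizes. Some lower bound on $n$ is necessary, since the middle layer is a counterexample for $n=2s-2$ and $L=[s]$.

Liu and Liu \cite{LL} improved Frankl's bound to $\sum_{i\le s}\binom{n-1}i=\binom ns+\binom n{s-2}+\cdots$. Xu and Yip \cite{XY}, who record the modular question as open, extended this bound to certain intervals modulo a prime power. For integer differences and $L=[s]$, the bound $\binom ns$ was obtained for large $n$ by Frankl \cite{F17} and Gao--Liu--Xu \cite{GLX}, and for all $n\ge 2s-1$ by Ge--Xu--Zhao \cite{GXZ}. The last authors also proved $|\cF|\le(\frac s{s+1}+o_L(1))\binom ns$ for each fixed set of integers $L\ne[s]$. This settles the integer question when $n$ is large in terms of the elements of $L$. It does not cover sets $L$ which vary with $n$, and then the saving of a constant factor can fail, as symmetric designs show for $s=1$. Nor does it cover the modular question, where the differences are unbounded even for fixed $p$ and $L$.

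\begin{center}
\begin{tabular}{l|l|l|l}
differences & range of $n$ & bound & reference\\ \hline
integers, $L=[s]$ & $n\ge 2s-1$ & $\binom ns$ & \cite{GXZ}\\
integers, $L$ fixed & $n\ge n_0(L)$ & $\binom ns$ & \cite{GXZ}\\
modulo $p$, any $L$ & all $n$ & $\binom ns+\binom n{s-2}+\cdots$ & \cite{LL}\\
modulo $p$, any $L$ & $n\ge100s^3$ & $\binom ns$ & Theorem \ref{main}
\end{tabular}

\smallskip
Table: Upper bounds for $L$-differencing families with $|L|=s$
\end{center}

Our main theorem, proved in Section \ref{sec prime}, answers Frankl's question as soon as $n$ is large in terms of $s$ alone.

\begin{thm}\label{main}
Let $p$ be a prime, $L\subset[p-1]$, $|L|=s\ge1$ and $n\ge100s^3$. If $\cF$ is $L$-differencing modulo $p$, then $|\cF|\le\binom ns$. More precisely, there is an integer $a$ such that
$$
|\cF|+\frac1{10s}\,\bigl|\{A\in\cF \mid |A|\not\equiv a \bmod p\}\bigr|\le\binom ns .
$$
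\end{thm}

The bound is attained for $L=[s]$ and every $p>s$. For integer differences we obtain the following. Its last assertion relies on Xiang's classification of tight designs \cite{Xiang}.

\begin{cor}\label{integer}
Let $L$ be any set of $s$ positive integers, $n\ge100s^3$, and let $\cF$ be $L$-differencing. Then $|\cF|\le\binom ns$, and in case of equality all members have the same size. If $s\ge2$, equality holds only for $\binom{[n]}s$ and $\binom{[n]}{n-s}$.
\end{cor}

In Section \ref{sec power}, we turn to prime powers. Under the hypotheses of the next theorem, the bound of Xu and Yip is $\sum_{i\le s}\binom{n-1}i$.

\begin{thm}\label{power}
For every $s\ge1$ there is $n_0(s)$ with the following property. Let $q$ be a power of a prime $p$, and let $L=\{b-s+1,\ldots,b\}$ with $s\le b<q$ and $p\nmid\binom bs$. If $n\ge n_0(s)$ and $\cF$ is $L$-differencing modulo $q$, then $|\cF|\le\binom ns$.
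\end{thm}

Taking $b=s=q-1$, we see that for large $n$ the maximum cardinality of a family with no difference divisible by $q$ is $\binom n{q-1}$. Heged\H{u}s and R\'onyai \cite{HR2} proved this bound under the additional assumption that all sizes are congruent modulo $q$. The case $q=4$ shows that, for large $n$, a family whose differences are all prime or equal to $1$ has at most $\binom n3$ members. This answers a question in \cite{XY}.

The method is related to the work of Nozaki and Shinohara \cite{NS} on locally distance sets. They regard an annihilator polynomial as a bilinear form on harmonic polynomials and read off a dimension bound from its coefficients. They also show that the points of a locally two-distance set which see a given pair of distances lie in a subspace orthogonal to the remaining points, so that a large set cannot split in this way. An $L$-differencing family is local in the same sense: the intersection sizes at $A$ lie in the $s$-set $|A|-L$, which depends on $A$. We group the members according to this set and show that distinct groups are orthogonal in degree $s-1$. Hence one group is dominant. The main new step, prepared in Section \ref{sec harm}, shows that the remaining groups cost the dominant one more members than they contain. For a different combination of the polynomial method with shadows, see \cite{GLX}.

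\section{Harmonic polynomials on families of sets}\label{sec harm}
Fix a prime $p$ and let $K=\mathbb F_p(\tau)$, where $\tau$ is an indeterminate. Subsets of $[n]$ are identified with their characteristic vectors, and $x_S=\prod_{m\in S}x_m$. Let $M_i$ be the $K$-span of the $x_S$ with $|S|=i$, and put $P_i=M_0\oplus\cdots\oplus M_i$ and $P_{-1}=0$. Every polynomial of degree at most $i$ agrees on subsets of $[n]$ with an element of $P_i$. For a space $U$ of functions and a family $\cG$, we write $U|_\cG$ for the space of restrictions to $\cG$.

We identify $\bigoplus_iM_i$ with the graded algebra $\cA=K[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$. Its product is denoted by $*$, while juxtaposition denotes the product of functions. For $\varphi\in M_i$ and $\psi\in M_k$ we have $\varphi\psi-\varphi*\psi\in P_{i+k-1}$. Hence the spaces
$$
J_i(\cG)=\{\varphi\in M_i\mid \varphi|_\cG\in P_{i-1}|_\cG\}
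$$
form an ideal $J(\cG)$ of $\cA$. We put $R(\cG)=\cA/J(\cG)$ and
$$
r_i(\cG)=\dim R_i(\cG)=\dim P_i|_\cG-\dim P_{i-1}|_\cG .
$$
Let $\langle\,,\rangle$ be the bilinear form on $M_i$ for which the monomials are orthonormal. For $B\subset[n]$, let $e_i(B)$ be the sum of the $x_S$ with $S\subset B$ and $|S|=i$. Its value at $A$ is $\binom{|A\cap B|}i$, and
\begin{equation}\label{eval}
\langle\varphi,e_i(B)\rangle=\varphi(B)\qquad(\varphi\in M_i).
\end{equation}

\begin{defn}
Let $\Harm_i$ be the span of the products $\prod_{k=1}^i(x_{a_k}-x_{b_k})$ with $2i$ distinct indices, so that $\Harm_0=K$. Let $D=\bigoplus_iD_i$ be the ideal of $\cA$ generated by the $e_k([n])$ with $k\ge1$. Put $h_i=\binom ni-\binom n{i-1}$.
\end{defn}

The aim of this section is the following estimate. It bounds $\dim P_j|_\cG$ by the number of relations of degree $j$ which $\cG$ imposes on another family.

\begin{thm}\label{key}
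Let $j\ge1$ and $n\ge100(j+1)^3$. Let $\cE$ and $\cG$ be disjoint families whose union is a Sperner family. Suppose that $J_j(\cE)$ contains $D_j$ and all $e_j(B)$ with $B\in\cG$. Put $\sigma=h_j-r_j(\cE)$. Then $\dim\Harm_j|_\cG\le\sigma$ and
$$
\dim P_j|_\cG\le8(j+1)\sigma+2\sum_{c=0}^j(c+1)\min\Bigl\{\sigma,\binom n{j-c}\Bigr\}.
$$
\end{thm}

Two lemmas precede the proof. We order the monomials of each degree lexicographically with $x_1>\cdots>x_n$, and call the largest monomial of an element its {\it leading monomial}. If $x_S$ is the leading monomial of $\varphi$ and $T\cap S=\emptyset$, then $x_{S\cup T}$ is the leading monomial of $x_T*\varphi$. A set $\{a_1<\cdots<a_i\}$ is a {\it ballot set} if $a_k\ge2k$ for all $k$. For $2i\le n$ there are $h_i$ ballot sets of size $i$. Part (i) of the next lemma is known (see \cite{James,HR1}), and we include a proof for convenience.

\begin{lem}\label{harm}
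Let $2i\le n$.\\
$(\mathrm i)$ We have $\dim\Harm_i=h_i$ and $D_i=\Harm_i^\perp$. The leading monomials of the elements of $D_i$ are exactly the $x_S$ for which $S$ is not a ballot set.\\
$(\mathrm{ii})$ There are $y_k\in M_k$, independent of $i$, with $y_0=1$ and $y_k*y_l=\binom{k+l}ky_{k+l}$, such that
$$
M_i=\sum_{k=0}^iy_k*\Harm_{i-k},\qquad P_i=\sum_{c=0}^i\sum_{k=0}^cy_k\Harm_{i-c}.
$$
\end{lem}

\begin{proof}
(i) Let $\varphi$ be one of the products spanning $\Harm_i$, and let $|T|=i-k<i$. Then $\langle x_T*e_k([n]),\varphi\rangle$ is the sum of the coefficients of the monomials of $\varphi$ divisible by $x_T$. Some factor of $\varphi$ has no index in $T$, so these coefficients cancel in pairs. Thus $D_i\subset\Harm_i^\perp$.

Let $S=\{a_1<\cdots<a_i\}$. If $S$ is a ballot set, the $k$-th smallest element $b_k$ of $[n]\setminus S$ is less than $a_k$ for each $k\le i$. So $x_S$ is the smallest monomial of $\prod_k(x_{a_k}-x_{b_k})$. This gives $\dim\Harm_i\ge h_i$. If $S$ is not a ballot set, choose $k$ with $T=\{a_1,\ldots,a_k\}\subset[2k-1]$, and put $C=[2k-1]\setminus T$. In $\cA$ we have
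$$
\prod_{m\notin C}(1+x_m)=\prod_{m\in[n]}(1+x_m)*\prod_{m\in C}(1-x_m).
$$
Since $|C|=k-1$, the part of degree $k$ shows that $e_k([n]\setminus C)\in D$. The leading monomial of this element is $x_T$, so $x_S$ is the leading monomial of an element of $D_i$. This gives $\dim D_i\ge\binom ni-h_i$. By orthogonality both inequalities are equalities, and (i) follows.

(ii) Let $\theta$ be the automorphism $x_m\mapsto\tau^{2^m}x_m$ of $\cA$, and put $y_k=\theta e_k([n])$. The product rule is immediate. Let the rows of a matrix $Z$ over $\mathbb F_p$ form a basis of $D_i$, and give the column $S$ the weight $\sum_{m\in S}2^m$. By the Cauchy--Binet formula, the Gram determinant of the form $\langle\xi,\theta\xi'\rangle$ on $D_i$ is $\sum(\det Z')^2\tau^{w(Z')}$. Here $Z'$ runs over the nonsingular maximal square submatrices of $Z$, and $w(Z')$ is the total weight of the columns of $Z'$. The columns have distinct weights, so the column basis of minimum weight is unique, and the determinant is nonzero. Therefore $\Harm_i\cap\,\theta D_i=0$. Comparing dimensions, we get
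$$
M_i=\Harm_i+\,\theta D_i=\Harm_i+\sum_{k\ge1}y_k*M_{i-k}.
$$
Both formulas now follow by induction on $i$.
\end{proof}

\begin{lem}\label{prefix}
If every member of $\cH$ has at least $j$ elements, then $\dim P_j|_\cH\le(j+1)\dim M_j|_\cH$.
\end{lem}

\begin{proof}
For a set $U$ of size $k\le j$, let $\cH_U$ consist of the members whose $k$ smallest elements form $U$. Put $N_k=\sum_{|U|=k}\dim P_{j-k}|_{\cH_U}$ and $N_{j+1}=0$. The partition of $\cH$ for $k+1$ refines that for $k$, so $N_{k+1}\ge\sum_{|U|=k}\dim P_{j-k-1}|_{\cH_U}$. Hence
$$
N_k-N_{k+1}\le\sum_{|U|=k}r_{j-k}(\cH_U)\qquad(0\le k\le j).
$$
As $N_0=\dim P_j|_\cH$, it suffices to bound the right side by $\dim M_j|_\cH$.

The variables $x_m$ with $m\le\max U$ are constant on $\cH_U$ (here $\max\emptyset=0$). So $R_{j-k}(\cH_U)$ has a basis of monomials in the later variables. Their products with $x_U$ lie in $M_j$ and are linearly independent on $\cH_U$. If $x_U$ is nonzero at a member of $\cH_{U'}$, where $|U'|=k$ and $U'\ne U$, then the sum of the elements of $U'$ is less than that of $U$. The evaluation matrix of all these products is therefore block triangular, and they are linearly independent on $\cH$.
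\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemma \ref{harm} (i), $\sigma=\dim(J_j(\cE)/D_j)$, and $D_j$ is orthogonal to $\Harm_j$. So (\ref{eval}) gives, for any family $\cH$,
\begin{equation}\label{sigma}
\dim\Harm_j|_\cH\le\sigma\quad\text{if }e_j(B)\in J_j(\cE)\text{ for all }B\in\cH .
\end{equation}
This proves the first assertion. Put $s=j+1$. We divide $\cG$ into five classes by the size of its members. The dimension of $P_j|_\cG$ is at most the sum of the corresponding dimensions for the classes.

(a) {\it Sizes in $[j,n/(2s)]$.} Let $\cH$ be any family with sizes in this interval and $\dim\Harm_j|_\cH\le\sigma$. Put $m=\dim P_j|_\cH$, and choose $m$ members on which $P_j$ induces all functions. A random $j$-set $W=\{w_1,\ldots,w_j\}$ meets a given member with probability at most $1/2$. Hence some $W$ is disjoint from at least $m/2$ chosen members, which form a family $\cH'$. On $\cH'$, a monomial $x_{a_1}\cdots x_{a_j}$ vanishes if it has an index in $W$, and otherwise agrees with $\prod_k(x_{a_k}-x_{w_k})$. Lemma \ref{prefix} gives $m/2\le s\dim M_j|_{\cH'}\le s\sigma$. Thus $m\le2s\sigma$.

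(b) {\it Sizes in $[n-n/(2s),n-j]$.} The substitution $x_m\mapsto1-x_m$ preserves $P_j$ and $\Harm_j$. So (a) gives the bound $2s\sigma$ again.

(c) {\it Sizes less than $j$.} Let $\cH$ be the family of $j$-sets containing a member of this class. In a symmetric chain decomposition of the subsets of $[n]$, the members of the class lie on distinct chains, and each of these chains contains a $j$-set. So the class has at most $|\cH|$ members. For $S\in\cH$, the function $e_j(S)=x_S$ vanishes on $\cE$ by the Sperner property. Now (\ref{sigma}) and (a) give $|\cH|=\dim P_j|_\cH\le2s\sigma$.

(d) {\it Sizes greater than $n-j$.} If a $j$-set $S$ contains the complement of a member of this class, then $\prod_{m\in S}(1-x_m)$ vanishes on $\cE$, and so $x_S\in J_j(\cE)$. As in (c), the class has at most $2s\sigma$ members.

(e) {\it The remaining sizes.} Let $m$ be the dimension of the restriction of $P_j$ to this class. Choose $m$ members (rows) and $m$ monomials in $P_j$ (columns) with a nonsingular evaluation matrix. Let $W$ be a random subset of $[n]$ of size $\lfloor n/(4s)\rfloor\ge25s^2$. Delete the column $x_S$ if $S$ meets $W$. This happens with probability at most $1/4$. Delete the row $B$ if $|W\cap B|<j$ or $|W\setminus B|<j$. Each of these two hypergeometric variables has a mean $\mu\ge12s\ge24$ and variance at most $\mu$. By Chebyshev's inequality, each is less than $j$ with probability at most $\mu/(\mu-s)^2<1/8$. Hence for some $W$ at most $m/2$ rows and columns are deleted in total, and the remaining matrix has rank at least $m/2$. Let $\cH'$ be the family of remaining rows.

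Let $0\le c\le j$. For each $B\in\cH'$, some element of $\Harm_c$ in the variables of $W$ is nonzero at $B$. Since $K$ is infinite, one such element $\psi_c$ is nonzero on all of $\cH'$. Let $\Harm'_i$ and $P'_i$ denote the spaces in the variables outside $W$. Then $\psi_c\Harm'_{j-c}\subset\Harm_j$, so $\dim\Harm'_{j-c}|_{\cH'}\le\sigma$. Lemma \ref{harm} (ii), applied to the ground set $[n]\setminus W$, gives
$$
\frac m2\le\dim P'_j|_{\cH'}\le\sum_{c=0}^j(c+1)\min\Bigl\{\sigma,\binom n{j-c}\Bigr\}.
$$
Adding the five bounds completes the proof.
\end{proof}

To pass from one degree to the next, we use Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lov}: if $w\ge j+1$ is real, then any $\binom w{j+1}$ distinct sets of size $j+1$ contain at least $\binom wj$ distinct sets of size $j$.

\begin{lem}\label{growth}
Let $J$ be a graded ideal of $\cA$, $R=\cA/J$ and $j\ge1$.\\
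$(\mathrm i)$ If $z\ge0$ and $\dim R_j\le z^j/j!$, then $\dim R_{j+1}\le\frac z{j+1}\dim R_j$.\\
$(\mathrm{ii})$ If $n\ge2j+2$ and $J$ contains $D_j$ and $D_{j+1}$, then
$$
h_{j+1}-\dim R_{j+1}\ge\frac{n-3j-1}{j+1}\,(h_j-\dim R_j).
$$
\end{lem}

\begin{proof}
Call $S$ {\it standard} if $x_S$ is not the leading monomial of an element of $J_{|S|}$. There are $\dim R_i$ standard sets of size $i$, and subsets of standard sets are standard.

(i) We may assume $\dim R_{j+1}=\binom w{j+1}$ with $w\ge j+1$. Then $(w-j)^j/j!\le\binom wj\le\dim R_j$, so $w-j\le z$. The claim follows from $\binom w{j+1}=\frac{w-j}{j+1}\binom wj$.

(ii) By Lemma \ref{harm} (i), for $i=j,j+1$ there are exactly $h_i-\dim R_i$ nonstandard ballot sets of size $i$. If $S$ is one of size $j$, then $S\cup\{m\}$ is one of size $j+1$ for every $m\ge2j+2$ outside $S$. There are at least $n-3j-1$ choices of $m$, and each set arises at most $j+1$ times.
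\end{proof}

\section{An upper bound for differences modulo a prime}\label{sec prime}

\subsection{Orthogonality of levels}
A function $f:\mathbb Z\to\mathbb F_p$ has {\it degree} $s$ if $f(u)=\sum_{i=0}^sc_i\binom ui$ with $c_i\in\mathbb F_p$ and $c_s\ne0$. For $s<p$, these are the usual polynomials of degree $s$. By Vandermonde's identity, the substitutions $u\mapsto m\pm u$ with $m\in\mathbb Z$ preserve the degree. The operator $\Delta f(u)=f(u+1)-f(u)$ sends $\binom ui$ to $\binom u{i-1}$, and the shift by $p^v$ is $(1+\Delta)^{p^v}=1+\Delta^{p^v}$. In particular, a function of degree less than $p^v$ has period $p^v$.

\begin{defn}
A function $f$ of degree $s\ge1$ is an {\it annihilator} of $\cF$ if $f(0)\ne0$ and $f(|A\setminus B|)=0$ for all distinct $A,B\in\cF$. Let $q$ be the least power of $p$ exceeding $s$. The {\it levels} of $\cF$ are the families $\cF_a=\{A\in\cF\mid|A|\equiv a\bmod q\}$ for $0\le a<q$.
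\end{defn}

Levels play the role of the saturated subsets of \cite{NS}. In this subsection, $\cF$ has an annihilator $f$ of degree $s$, and $n\ge2s$. Note that $\cF$ is a Sperner family. For $\cG\subset\cF$, put
$$
T_d(\cG)=\Bigl\{\sum_{A\in\cG}\lambda_Ae_d(A)\Bigm|\lambda\in K^\cG,\ \sum_{A\in\cG}\lambda_A\varphi(A)=0\text{ for all }\varphi\in P_{d-1}\Bigr\}.
$$
Such a vector $\lambda$ gives the zero element exactly when it annihilates $P_d$. Hence $\dim T_d(\cG)=r_d(\cG)$. By (\ref{eval}), $T_d(\cG)$ is orthogonal to $J_d(\cG)$.

\begin{lem}\label{level}
$(\mathrm i)$ For every $\cG\subset\cF$ we have $|\cG|=\sum_{i=0}^sr_i(\cG)$.\\
$(\mathrm{ii})$ We have $D_i\subset J_i(\cF_a)$ for $i\le s$. Hence all terms on the right side of
$$
\binom ns-|\cF_a|=\sum_{i=0}^s\bigl(h_i-r_i(\cF_a)\bigr)
$$
are nonnegative.\\
$(\mathrm{iii})$ Let $\cF_a$ and $\cF_b$ be distinct nonempty levels, let $p^v$ be the largest power of $p$ dividing $a-b$, and put $d=s-p^v$. Then $d\ge1$, and $e_d(B)\in J_d(\cF_a)$ for all $B\in\cF_b$. In particular, $T_d(\cF_a)$ is orthogonal to $T_d(\cF_b)$.
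\end{lem}

\begin{proof}
(i) For $A\in\cG$, the function $X\mapsto f(|A|-|A\cap X|)$ lies in $P_s$, and $A$ is the only member of $\cG$ at which it is nonzero. So $\dim P_s|_\cG=|\cG|$.

(ii) For $1\le k\le s$, the value $\binom{|A|}k$ of $e_k([n])$ is constant on $\cF_a$, because $k<q$. Thus $e_k([n])\in J(\cF_a)$. Now apply (i) and Lemma \ref{harm} (i).

(iii) We have $p^v\le q/p\le s$. Write $|a-b|=mp^v$. Since
$$
(1+\Delta^{p^v})^m-1=m\Delta^{p^v}+(\text{higher powers of }\Delta),
$$
the function $g(t)=f(a-t)-f(b-t)$ has degree exactly $d$. For $A\in\cF_a$ and $B\in\cF_b$, the periodicity of $f$ gives $g(|A\cap B|)=f(|A\setminus B|)-f(|B\setminus A|)=0$. So $d\ne0$, and $e_d(B)$ agrees on $\cF_a$ with a linear combination of the $e_i(B)$ with $i<d$.
\end{proof}

Part (ii) is the known bound for a single level \cite{FW,HR2}. When $p>s$, the orthogonality in (iii) extends to unions of levels.

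\begin{lem}\label{union}
Let $p>s\ge2$ and $j=s-1$. If $\cF'$ and $\cF''$ are unions of levels and are disjoint, then $r_j(\cF')+r_j(\cF'')\le\binom nj$.
\end{lem}

\begin{proof}
The polynomial
$$
g(a,b,t)=\frac{f(a-t)-f(b-t)}{a-b}\in\mathbb F_p[a,b,t]
$$
has total degree $j$. Its coefficient $c$ of $t^j$ is $\pm s$ times the leading coefficient of $f$, so $c\ne0$. We have $g(|A|,|B|,|A\cap B|)=0$ for $A\in\cF'$ and $B\in\cF''$. Every monomial $a^\alpha b^\beta t^\gamma$ of $g$ other than $t^j$ satisfies $\alpha+\gamma<j$ or $\beta+\gamma<j$, so it lies in $P_{j-1}$ as a function of $A$ or as a function of $B$. If $\lambda\in K^{\cF'}$ and $\mu\in K^{\cF''}$ annihilate $P_{j-1}$, it follows that
$$
0=c\sum_{A,B}\lambda_A\mu_B|A\cap B|^j=c\,j!\,\Bigl\langle\sum_A\lambda_Ae_j(A),\sum_B\mu_Be_j(B)\Bigr\rangle .
$$
Thus $T_j(\cF')$ and $T_j(\cF'')$ are orthogonal for a nondegenerate form on $M_j$.
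\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem \ref{main}]
The polynomial $f(u)=\prod_{l\in L}(u-l)$ is an annihilator of degree $s<p$, so $q=p$. If $s=1$, there is at most one nonempty level by Lemma \ref{level} (iii), and Lemma \ref{level} (ii) gives the result. Let $s\ge2$ and $j=s-1$. Let $\cF_a$ be a largest level and $\cG=\cF\setminus\cF_a$. We may assume
\begin{equation}\label{large}
\binom ns<\Bigl(1+\frac1{10s}\Bigr)|\cF|,
\end{equation}
since otherwise there is nothing to prove.

\medskip\noindent
{\it Step 1. We have $r_j(\cG)\le\frac12\binom nj$.}\quad
Consider any partition of $\cF$ into two unions of levels $\cF'$ and $\cF''$. By Lemma \ref{union}, we can label the parts so that $r_j(\cF'')\le\frac12\binom nj$. Apply Lemma \ref{growth} (i) to $R(\cF')$ with $z=n$, and to $R(\cF'')$ with $z=2^{-1/j}n$. As $2^{1/j}\ge1+\frac1{2s}$, we obtain
$$
r_s(\cF')+\Bigl(1+\frac1{2s}\Bigr)r_s(\cF'')\le\frac ns\bigl(r_j(\cF')+r_j(\cF'')\bigr)\le\frac ns\binom nj .
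$$
Since $\dim P_j\le2\binom nj$, Lemma \ref{level} (i) gives
$$
|\cF|+\frac{|\cF''|}{2s}\le\Bigl(\frac ns+5\Bigr)\binom nj=\frac{n+5s}{n-j}\binom ns\le\Bigl(1+\frac1{30s}\Bigr)\binom ns .
$$
By (\ref{large}), the right side is less than $(1+\frac1{7s})|\cF|$. Hence $|\cF''|<|\cF|/3$.

If $|\cF_a|<|\cF|/3$, then by collecting levels one at a time we find a partition in which both parts have at least $|\cF|/3$ members, a contradiction. So $|\cF_a|\ge|\cF|/3$. In the partition into $\cF_a$ and $\cG$, the part $\cF''$ must therefore be $\cG$.

\medskip\noindent
{\it Step 2. The degrees below $s$.}\quad
Put $\sigma=h_j-r_j(\cF_a)$. By Lemma \ref{level}, the hypotheses of Theorem \ref{key} hold for $\cE=\cF_a$ and $\cG$. Let $k$ be the largest integer in $[j]$ with $\sigma\le2^{-k}\binom nj$, and let $k=1$ if there is none. If $k<c\le j$, then $\sigma>2^{-c}\binom nj$, and so
$$
(c+1)\binom n{j-c}\le2^c\,8^{-c}\binom nj\le2^{-c}\sigma .
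$$
These terms add up to at most $\sigma/2$. Using $k+1\le s$ and $k+2\le3k$, we get from Theorem \ref{key}
\begin{equation}\label{low}
\dim P_j|_\cG\le\bigl(8s+(k+1)(k+2)+1\bigr)\sigma\le12sk\sigma .
\end{equation}

\medskip\noindent
{\it Step 3. The degree $s$.}\quad
Let $\bar R$ be the quotient of $R(\cG)$ by the ideal generated by $y_1$. Since $j<p$, this ideal contains $y_1,\ldots,y_j$. By Lemma \ref{harm} (ii), $\Harm_j$ maps onto $\bar R_j$. The elements vanishing on $\cG$ map to zero, so $\dim\bar R_j\le\dim\Harm_j|_\cG\le\sigma$. By Step 1, also $\dim\bar R_j\le\frac12\binom nj$. In either case of the definition of $k$, it follows that $\dim\bar R_j\le2^{-k}\binom nj$. Lemma \ref{growth} (i) and the inequality $2^{-x}\le1-x/2$ for $0\le x\le1$ now give
$$
\dim\bar R_s\le\frac ns\,2^{-k/j}\sigma\le\frac ns\Bigl(1-\frac k{2s}\Bigr)\sigma .
$$
Moreover $r_s(\cG)\le\dim\bar R_s+r_j(\cG)$. By Lemma \ref{level} (i), (\ref{low}) and $n\ge96s^3$,
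\begin{equation}\label{gain}
|\cG|\le\dim\bar R_s+2\dim P_j|_\cG\le\frac ns\Bigl(1-\frac k{2s}\Bigr)\sigma+24sk\sigma\le\frac ns\Bigl(1-\frac1{4s}\Bigr)\sigma .
\end{equation}
On the other hand, Lemmas \ref{level} (ii) and \ref{growth} (ii) give
\begin{equation}\label{loss}
\binom ns-|\cF_a|\ge\sigma+\frac{n-3s+2}s\,\sigma\ge\frac ns\Bigl(1-\frac{2s}n\Bigr)\sigma .
\end{equation}
Finally, $(1+\frac1{10s})(1-\frac1{4s})\le1-\frac3{20s}\le1-\frac{2s}n$. Hence (\ref{gain}) and (\ref{loss}) imply $|\cF_a|+(1+\frac1{10s})|\cG|\le\binom ns$, as required.
\end{proof}

\subsection{Optimal families}
The presence of two sizes need not cost a positive proportion of $\binom ns$.

\begin{exmp}
For $s\ge2$, the family $\binom{[n-1]}s\cup\{\{n\}\}$ is $[s]$-differencing. It has two levels and $(1-\frac sn)\binom ns+1$ members.
\end{exmp}

A $2s$-design on $n$ points is {\it tight} if it has $\binom ns$ blocks, and {\it nontrivial} if it does not consist of all sets of its block size. Xiang \cite[Theorem 1.1]{Xiang} proved that the only nontrivial tight $2s$-designs with $s\ge2$ are the Witt $4$-$(23,7,1)$ design and its complement. The reduction to designs below is due to Delsarte \cite{Del}. We give it by the matrix argument used in \cite[Section 2]{NS}.

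\begin{proof}[Proof of Corollary \ref{integer}]
Theorem \ref{main}, with $p$ larger than $n$ and than all elements of $L$, gives the first two assertions. Let $s\ge2$, $|\cF|=\binom ns$ and $\cF\subset\binom{[n]}k$. Taking complements, we may assume $k\le n/2$, and then $k\ge s$.

We work over $\mathbb R$. The polynomials of degree at most $s$ induce on $\binom{[n]}k$ the sum of the first $s+1$ eigenspaces of the Johnson scheme, of dimensions $h_0,\ldots,h_s$. Choose bases $\{\varphi_{i,m}\}_m$ of these, orthonormal for the uniform probability measure. Since the scheme is $Q$-polynomial \cite{Del}, there are real numbers $f_i$ with
$$
\prod_{l\in L}\Bigl(1-\frac{|A\setminus B|}l\Bigr)=\sum_{i=0}^sf_i\sum_m\varphi_{i,m}(A)\varphi_{i,m}(B).
$$
Let $H=(\varphi_{i,m}(A))$ have rows indexed by $\cF$, and put $C=\bigoplus_if_iI_{h_i}$. Then $HC\,{}^tH=I$ and $H$ is square, so ${}^tHH=C^{-1}$. As $\sum_m\varphi_{i,m}(A)^2=h_i$, the traces of the diagonal blocks give $1/f_i=|\cF|$ for all $i$. Thus every polynomial of degree at most $2s$ has the same average on $\cF$ as on $\binom{[n]}k$. If $\cF\ne\binom{[n]}k$, then $k>2s$ and $\cF$ is a nontrivial tight $2s$-design. This is impossible because $n>23$. Hence $\cF=\binom{[n]}k$ and $k=s$.
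\end{proof}

\section{Differences modulo a prime power}\label{sec power}
If $p\le s$, the degree in which two levels are orthogonal depends on the levels. We find the dominant level one $p$-adic digit at a time.

\begin{thm}\label{general}
For every $s\ge1$ there is $n_0(s)$ such that, for $n\ge n_0(s)$ and every prime $p$, a family with an annihilator $f:\mathbb Z\to\mathbb F_p$ of degree $s$ has at most $\binom ns$ members.
\end{thm}

\begin{proof}
If $p>s$, then $f$ has at most $s$ roots in $\mathbb F_p$, and Theorem \ref{main} applies (if there is no root, then $|\cF|\le1$). So we may fix $s$ and $p\le s$, and hence $q$. Suppose that there is a sequence of families $\cF$ with $|\cF|>\binom ns$ and $n\to\infty$. Asymptotic notation refers to this sequence.

We claim that for each $p^v\le q$, the members with size in some residue class modulo $p^v$ form a family $\cF^{(v)}$ of cardinality at least $(1-o(1))\binom ns$. This is clear for $v=0$. Assume it for some $p^v<q$. Divide $\cF^{(v)}$ by sizes modulo $p^{v+1}$, let $\cF'$ be a largest part, and let $\cF''$ be the rest. Put $d=s-p^v$. If $d=0$, then $\cF''$ is empty by Lemma \ref{level} (iii).

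Let $d\ge1$, and write $r_d(\cF')=\rho'\binom nd$ and $r_d(\cF'')=\rho''\binom nd$. Requiring a vector $\lambda$ to annihilate $P_{d-1}$ on each level separately imposes at most $q\dim P_{d-1}$ conditions. So the sum of the spaces $T_d(\cF_a)$ over the levels in $\cF'$ has codimension $O(n^{d-1})$ in $T_d(\cF')$, and likewise for $\cF''$. The two sums are orthogonal by Lemma \ref{level} (iii). Thus
$$
\rho'+\rho''\le1+o(1).
$$
Lemma \ref{level} (i) and repeated use of Lemma \ref{growth} (i) give $|\cF'|\le((\rho')^{s/d}+o(1))\binom ns$, and likewise for $\cF''$. Thus
$$
(\rho')^{s/d}+(\rho'')^{s/d}\ge1-o(1).
$$
Since $s/d>1$, the only possible limit points of $(\rho',\rho'')$ are $(1,0)$ and $(0,1)$. The second is excluded by $|\cF'|\ge|\cF^{(v)}|/p$. So $|\cF''|=o(n^s)$, and we can take $\cF^{(v+1)}=\cF'$. This proves the claim.

Hence there is a level $\cF_a$ for which $\delta=\binom ns-|\cF_a|$ is $o(n^s)$, and $\delta\ge0$ by Lemma \ref{level} (ii). Let $\cF_b$ be another nonempty level. Take $d$ from Lemma \ref{level} (iii), so that $1\le d<s$, and put $\sigma=h_d-r_d(\cF_a)$. Lemma \ref{level} (ii) and repeated use of Lemma \ref{growth} (ii) give
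$$
n^{s-d}\sigma=O(\delta).
$$
In particular $\sigma=o(n^d)$. Theorem \ref{key}, with $j=d$, $\cE=\cF_a$ and $\cG=\cF_b$, gives $\dim P_d|_{\cF_b}=O(\sigma)$. We can therefore apply Lemma \ref{growth} (i) repeatedly to $R(\cF_b)$ with some $z=o(n)$, and obtain
$$
|\cF_b|\le(1+z+\cdots+z^{s-d})\dim P_d|_{\cF_b}\le o(1)\,n^{s-d}\sigma\le o(1)\,\delta .
$$
There are at most $q$ levels. So $|\cF\setminus\cF_a|\le\delta$ for large $n$, which contradicts $|\cF|>\binom ns$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Here $q$ is the modulus in the statement. The function $f(u)=\binom{b-u}s\bmod p$ has degree $s<q$, and hence period $q$. It vanishes on $L$, and $f(0)=\binom bs\ne0$. So it is an annihilator of $\cF$, and Theorem \ref{general} applies.
\end{proof}

We have not optimized the constant $100$. Our argument does not reach values of $n$ close to $2s$, where the bound is known for integer differences with $L=[s]$ \cite{GXZ}.

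\begin{prob}
Does the bound $\binom ns$ in Theorems \ref{main} and \ref{power} hold for all $n\ge2s-1$?
\end{prob}

\end{document}
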